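\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\BV}{BV_{\mathrm{loc}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\lref}{\lambda_{\mathrm{ref}}}
\newcommand{\vn}{\langle v,n\rangle}

\title{PDMP Monte Carlo methods for densities of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:}
A sampler based on a piecewise-deterministic Markov process (PDMP) can target a discontinuous density if its velocity is updated suitably at the discontinuities. Existing justifications give sufficient conditions, need regular surfaces of discontinuity, and usually assume that the process does not explode. We consider an arbitrary density and an arbitrary PDMP that moves in straight lines and has a locally finite flux of velocity changes. We prove that the target is invariant if and only if the density is locally of bounded variation and one balance equation holds. Non-explosion is part of the conclusion. In particular, the boundary condition of Chevallier, Power, Wang and Fearnhead is necessary as well as sufficient, on any rectifiable interface. We construct the Bouncy Particle Sampler, the Coordinate Sampler and the Zig-Zag Process for every density that is locally of bounded variation, and show that no larger class is possible with locally finite flux. We also prove that these samplers are the limits of the usual samplers for smoothed targets, under a transversality condition in the Zig-Zag case.

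{\bf Keywords:} Bouncy particle sampler; Bounded variation; Markov chain Monte Carlo; Non-explosion; Non-reversible samplers; Zig-Zag Process.

\section{Introduction}

The Bouncy Particle Sampler (BPS) \cite{BPS}, the Zig-Zag Process (ZZ) \cite{ZZ} and the Coordinate Sampler (CS) \cite{CS} explore a density $\pi$ on $\R^d$ with a particle that moves in straight lines and changes velocity at random times. All three are \textit{piecewise-deterministic Markov processes} (PDMPs) \cite{Davis}. Their event rates involve $\nabla\log\pi$, so a further rule is needed wherever $\pi$ jumps.

Following work on restricted domains \cite{Restricted}, Chevallier, Power, Wang and Fearnhead \cite[Theorem 3]{CPWF} gave a condition on this rule that implies invariance of the target. They take $\pi$ to be $C^1$ on the closures of finitely many regions, whose boundaries consist of finitely many smooth pieces and satisfy several geometric conditions. They also assume an integrable event rate, and that the expected number of events in finite time is finite from every initial state. The last assumption is hard to check, and it can fail for the uniform density on a convex set. They suggest that their geometric and smoothness assumptions could be relaxed. They also derive boundary kernels for the three samplers by smoothing a single flat step.

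Other work has enlarged the class of dynamics. Koskela \cite{Koskela} treats discrete structures. Bierkens, Grazzi, Roberts and Schauer \cite{BGRS} give a sufficient skew detailed balance condition that allows jumps in position and changes of speed; they assume that boundary hits do not accumulate. Shiba, Hardcastle and Kamatani \cite{SHK} extend the generator argument to non-linear flows and curved sticky boundaries. The closest general theory is that of Gwi\.zd\.z and Tyran-Kami\'nska \cite{GT}, which does not assume non-explosion. For finite boundary measures and non-singular kernels, their description of the generator implies that a stationary solution with finite total flux is invariant. In all of this work the target is regular away from a prescribed boundary.

For straight-line motion on $\R^d$ we prove the following.
\begin{enumerate}
\item For any density and any PDMP with locally finite flux, invariance is equivalent to bounded variation together with a balance equation (Theorem~\ref{th:main}). Neither non-explosion nor any geometric property is assumed.
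\item The condition of \cite{CPWF} is necessary and sufficient on any rectifiable interface. For a closed interface it remains sufficient without any finiteness assumption, provided that the process does not explode (Theorem~\ref{th:piecewise}). This proviso cannot be dropped (Proposition~\ref{prop:example}).
\item BPS, CS and ZZ exist for every density that is locally of bounded variation (Theorem~\ref{th:exist}). This includes every log-concave density, and densities with a dense set of jumps or with a Cantor part.
\item These samplers are limits in law of the samplers for smoothed targets (Theorem~\ref{th:limit}).
\end{enumerate}

We do not use the generator. Instead we dominate the minimal process by the candidate stationary measure, one line at a time. Domination of the minimal solution is a classical idea \cite{Kato}; see \cite{AL,GT} for transport with boundaries and \cite{Gour} for a recent use in sampling. For Markov chains, the fact that a stationary solution with finite mean rate prevents explosion is used in \cite{ACKK}. Our convergence proof treats the value of $\pi$ as an extra variable, an idea taken from kinetic formulations of conservation laws \cite{LPT}.

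Section~\ref{sec:basic} defines the processes and recalls facts about bounded variation. Section~\ref{sec:general} proves the general criterion, and Section~\ref{sec:piecewise} applies it to piecewise-smooth densities. Section~\ref{sec:samplers} constructs the three samplers and states the limit theorem, whose proof is in the appendix. We close with a discussion.

\section{PDMP basic properties}\label{sec:basic}

\subsection{General PDMP construction}

Throughout, $\pi$ is a Borel probability density on $\R^d$ and $p$ is a probability measure on a Borel set $\V\subset\R^d\setminus\{0\}$. We assume that $\bar v=\int|v|\,dp$ is finite and that $p$ is not carried by a proper subspace. The state space is $E=\R^d\times\V$, and the target is $\mu=\pi(x)\,dx\,p(dv)$.

A \textit{line} is a pair $\ell=(y,v)$ with $v\in\V$ and $y\perp v$. We identify $(\ell,t)$ with $(y+tv,v)\in E$, and write $f_\ell(t)=f(y+tv,v)$. Then
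\[
dx\,p(dv)=\kappa(d\ell)\,dt,\qquad \kappa(d\ell)=|v|\,dy\,p(dv).
\]
Null sets of lines are taken with respect to $\kappa$. We write $\kappa\otimes\gamma_\ell$ for the measure $\kappa(d\ell)\gamma_\ell(dt)$. All kernels are countable sums of finite kernels, so Tonelli's theorem applies. We drop the subscript $\ell$ when the line is fixed.

A PDMP is specified by a Markov kernel $Q$ on $E$ and a \textit{hazard}. The hazard is a kernel $\Lambda_\ell(dt)$ whose atoms have mass at most one; it may be infinite on bounded intervals. An event rate $\lambda$ contributes $\lambda_\ell(t)\,dt$, and a forced jump at a boundary contributes a unit atom. With $\Lambda^c$ the non-atomic part, the survival function is
\[
S_\ell(s,t)=e^{-\Lambda^c_\ell(s,t]}\prod_{s<r\le t}(1-\Lambda_\ell\{r\})\quad\text{if }\Lambda_\ell(s,t]<\infty,
\]
and $S_\ell(s,t)=0$ otherwise. From $(\ell,s)$ the process $Z=(X,V)$ moves along $\ell$. Its next event occurs at $(\ell,t)$, $t>s$, with probability $S_\ell(s,t-)\Lambda_\ell(dt)$, and the state is then redrawn from $Q(\cdot|\ell,t)$. This is the construction of \cite{Davis}, with general waiting times as in \cite{JS}.

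Call $(\ell,t)$ \textit{blocked} if $\Lambda_\ell(t,t+\delta]=\infty$ for all $\delta>0$. The process is killed at the first time $\zeta$ at which it occupies a blocked state or its event times $T_1<T_2<\cdots$ accumulate. We say that it \textit{explodes} if $\zeta<\infty$. Put $P_tf(z)=\E_z[f(Z_t);t<\zeta]$. We call $\mu$ \textit{invariant} if $\mu P_t=\mu$ for all $t$. Invariance therefore includes $\P_\mu(\zeta=\infty)=1$.

For $\alpha>0$ define
\begin{align*}
G_\alpha f(\ell,s)&=\int_s^\infty e^{-\alpha(t-s)}S_\ell(s,t)f_\ell(t)\,dt,\\
K_\alpha f(\ell,s)&=\int_{(s,\infty)}e^{-\alpha(t-s)}S_\ell(s,t-)f_\ell(t)\,\Lambda_\ell(dt).
\end{align*}
Then $(K_\alpha Q)^jf(z)=\E_z[e^{-\alpha T_j}f(Z_{T_j})]$, with $T_0=0$. Let $R_\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt$ and $\eta_\alpha=\alpha\sum_{j\ge0}\mu(K_\alpha Q)^j$. Splitting the path at its events gives
\begin{equation}\label{eq:series}
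\eta_\alpha G_\alpha=\alpha\mu R_\alpha,\qquad
\eta_\alpha K_\alpha f=\alpha\,\E_\mu\sum_{j\ge1}e^{-\alpha T_j}f(Z_{T_j-}).
\end{equation}

Finally, define the densities behind and ahead of the particle by
\[
\pi^\inn(x,v)=\liminf_{j\to\infty}\,j\int_0^{1/j}\pi(x-sv)\,ds,\qquad \pi^\out(x,v)=\pi^\inn(x,-v).
\]
The \textit{flux} of the PDMP is the measure $\nu=\kappa\otimes(\pi^\inn_\ell\Lambda_\ell)$ on $E$. It is computed directly from $\pi$ and $\Lambda$, and equals $\lambda\mu$ when $\Lambda=\lambda\,dt$.

\subsection{PDMP samplers}

For a smooth positive target, each of the three samplers changes its velocity at rate $|\nabla\log\pi|\,q_n(dv'|v)$, where $n=\nabla\pi/|\nabla\pi|$. Writing $c_\pm=\max(\pm c,0)$, the kernels are as follows.
\begin{enumerate}
\item BPS: $p$ is standard Gaussian or uniform on the sphere, and $q_n(\cdot|v)=\vn_-\,\delta_{v-2\vn n}$.
\item CS: $p$ is uniform on $\{\pm e_i\}$, and $q_n(dv'|v)=\vn_-\langle v',n\rangle_+\,p(dv')/\int\langle\cdot,n\rangle_+dp$.
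\item ZZ: $p$ is uniform on $\{\pm1\}^d$, and $q_n(\cdot|v)=\sum_i(v_in_i)_-\,\delta_{v-2v_ie_i}$.
\end{enumerate}
In addition, the velocity is redrawn from $p$ at a constant rate $\lref\ge0$. Put $L_n\theta(v)=\int\{\theta(v')-\theta(v)\}\,q_n(dv'|v)$. The symmetries of $p$ give, for bounded $\theta$,
\begin{equation}\label{eq:H}
\int L_n\theta\,dp=\int\vn\,\theta\,dp,\qquad \vn_-\le q_n(\V|v)\le|v|.
\end{equation}
For fixed $n$, each jump strictly increases $\vn$, and at most $d$ successive jumps are possible. BPS and CS never jump to or from a velocity with $\vn=0$. For ZZ, such a velocity has a positive jump rate.

\subsection{Review: functions of bounded variation}

We write $\pi\in\BV$ if the distributional gradient $D\pi$ is a Radon measure, and $\sigma$ for $(d-1)$-dimensional Hausdorff measure. A Borel set $\Sigma$ is \textit{rectifiable} if, up to a $\sigma$-null set, it lies in countably many $C^1$ hypersurfaces. It then has a unit normal $n$, $\sigma$-a.e. A \textit{crossing} is a point $(x,v)$ with $x\in\Sigma$ and $\langle v,n(x)\rangle\ne0$. We use the following facts from \cite[Chapters 2 and 3]{AFP}.

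\begin{enumerate}[label=(B\arabic*)]
\item \label{B:area} \textit{Area formula.} Almost every line meets a rectifiable set $\Sigma$ only at crossings, of which there are countably many. For $f\ge0$,
\[
\int\kappa(d\ell)\sum_{t:\,y+tv\in\Sigma}f_\ell(t)=\int_\V\int_\Sigma f\,|\vn|\,d\sigma\,dp.
\]
\item \label{B:structure} \textit{Structure.} If $\pi\in\BV$, then $D\pi=n|D\pi|$ for a Borel unit vector field $n$, and
\[
D\pi=\nabla\pi\,dx+D^c\pi+(\pi^+-\pi^-)\,n\,\sigma|_J .
\]
The jump set $J$ is rectifiable with normal $n$ and traces $\pi^-<\pi^+$. The Cantor part $D^c\pi$ is carried by a Lebesgue-null set $C$ disjoint from $J$. The first two terms form the diffuse part $\tilde D\pi$. The approximate limit $\tilde\pi$ exists and is positive $|\tilde D\pi|$-a.e.
\item \label{B:slice} \textit{Slicing.} Fix $v$. If $u\in L^1_{\mathrm{loc}}$ and $\langle v,Du\rangle$ is a Radon measure, then $u_\ell\in\BV(\R)$ for almost every $y$. The measures $\langle v,Du\rangle$ and $|\langle v,Du\rangle|$ are the integrals of $Du_\ell$ and $|Du_\ell|$ against $|v|\,dy$. For $\pi\in\BV$ the three parts of $D\pi$ slice separately. On almost every line, $\pi_\ell$ jumps exactly at the crossings of $J$, its one-sided limits there are the traces, and elsewhere they equal $\tilde\pi$.
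\item \label{B:chain} \textit{Chain rule.} If $\pi\in\BV$ and $F$ is $C^1$ and Lipschitz, then
\[
DF(\pi)=F'(\tilde\pi)\,\tilde D\pi+\{F(\pi^+)-F(\pi^-)\}\,n\,\sigma|_J .
\]
\end{enumerate}

\section{A general criterion for the invariant measure}\label{sec:general}

\subsection{Comparison along lines}

\begin{lemma}\label{lem:duhamel}
Fix a line, $\alpha\ge0$ and $s_0\le t$ with $\Lambda(s_0,t]<\infty$. Put $w(s)=e^{-\alpha(t-s)}S(s,t)$. Let $\rho$ be right-continuous and of bounded variation on $[s_0,t]$, with left limits $\rho_-$. Then
\[
\rho(t)=w(s_0)\rho(s_0)+\int_{(s_0,t]}w\,d\gamma,\qquad \gamma=\alpha\rho\,ds+D\rho+\rho_-\Lambda .
\]
\end{lemma}
\begin{proof}
The function $w$ is right-continuous, $w(t)=1$, and $Dw=\alpha w\,ds+w\Lambda$. Hence $D(\rho w)=w\,D\rho+\rho_-Dw=w\gamma$.
\end{proof}

\begin{lemma}\label{lem:fatou}
Let $\gamma=\kappa\otimes\gamma_\ell$ be a positive measure. If $\gamma G_\alpha\le\mu$, then $\gamma K_\alpha\le\nu$. If $\gamma G_\alpha=\mu$ and almost every $\gamma_\ell$ is locally finite, then $\gamma K_\alpha=\nu$.
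\end{lemma}
\begin{proof}
We have $\gamma G_\alpha=\kappa\otimes(r\,dt)$ and $\gamma K_\alpha=\kappa\otimes(r^-\Lambda)$, where
\[
r(t)=\int_{s\le t}e^{-\alpha(t-s)}S(s,t)\,\gamma_\ell(ds),\qquad
r^-(t)=\int_{s<t}e^{-\alpha(t-s)}S(s,t-)\,\gamma_\ell(ds).
\]
On almost every line, $r\le\pi_\ell$ a.e. Fatou's lemma then gives $r^-(t)\le\liminf_{t'\uparrow t}r(t')\le\pi^\inn_\ell(t)$ for every $t$.

In the second case $r=\pi_\ell$ a.e. Choose $s_0<t$ with $r(s_0)<\infty$. For $t'\in(s_0,t)$, the integrand of $r(t')$ is bounded by that of $r(s_0)$ plus $1_{(s_0,t)}$. So $r(t')\to r^-(t)$ by dominated convergence, and $r^-=\pi^\inn_\ell$.
\end{proof}

\begin{proposition}\label{prop:dominate}
Suppose that $\nu Q=\kappa\otimes\beta_\ell$, and that $\gamma_\alpha=\alpha\mu+\nu Q$ satisfies $\gamma_\alpha G_\alpha\le\mu$ for all $\alpha>0$. Then
\begin{equation}\label{eq:dominate}
\eta_\alpha\le\gamma_\alpha,\qquad \alpha\mu R_\alpha\le\mu,\qquad \eta_\alpha K_\alpha\le\nu .
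\end{equation}
Moreover, $\mu$ is invariant if and only if $\P_\mu(\zeta=\infty)=1$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:fatou} gives $\gamma_\alpha K_\alpha\le\nu$, so $\alpha\mu+\gamma_\alpha K_\alpha Q\le\gamma_\alpha$. By induction, every partial sum of $\eta_\alpha$ is at most $\gamma_\alpha$. With \eqref{eq:series} this proves \eqref{eq:dominate}.

If $\P_\mu(\zeta=\infty)=1$, then $\alpha\mu R_\alpha$ has mass one and so equals $\mu$. Therefore
\[
\mu P_t=\alpha e^{\alpha t}\int_t^\infty e^{-\alpha s}\mu P_s\,ds\le e^{\alpha t}\mu .
\]
Letting $\alpha\downarrow0$ gives $\mu P_t\le\mu$, and both sides have mass one. The converse is immediate.
\end{proof}

\subsection{Invariant measure}

Call a measure $\xi$ on $E$ \textit{admissible} if $\xi(B\times\V)<\infty$ for every ball $B$, and
\[
\int\xi(dx,dv)\,Q(dx',dv'|x,v)\,\min(|x'-x|,1)<\infty .
\]
The second requirement is void when $Q$ changes only the velocity. If $\xi$ is admissible, then $\xi Q(B\times\V)<\infty$ for every ball. The \textit{mean event measure} of the process is
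\[
\hat\nu(A)=\E_\mu\#\{j\ge1: T_j\le1,\ Z_{T_j-}\in A\}.
\]

\begin{theorem}\label{th:main}
For any density $\pi$ and any PDMP $(\Lambda,Q)$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\mu$ is invariant and $\nu$ is admissible.
\item $\mu$ is invariant and $\hat\nu$ is admissible.
\item $\pi\in\BV$, $\nu$ is admissible, and
\begin{equation}\label{eq:balance}
\nu Q-\nu=\langle v,D\pi\rangle(dx)\,p(dv).
\end{equation}
\end{enumerate}
When they hold, $\hat\nu=\nu$ and the process does not explode from $\mu$-almost every state.
\end{theorem}

\begin{proof}
\textit{(c) implies (a).} Let $\rho$ be the right-continuous version of $\pi_\ell$, so that $\rho_-=\pi^\inn_\ell$. By \eqref{eq:balance} and \ref{B:slice},
\[
\nu Q=\kappa\otimes\beta_\ell,\qquad \beta_\ell=D\rho+\rho_-\Lambda .
\]
Almost every line is \textit{good}, meaning that $\rho\in\BV(\R)$, $\rho_-\Lambda$ is locally finite and $\beta_\ell\ge0$. On a good line,
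\begin{equation}\label{eq:atom}
0\le\beta_\ell\{s\}=\rho(s)-(1-\Lambda\{s\})\rho(s-)\le\rho(s).
\end{equation}

Fix $t$. The points $s\le t$ with $\Lambda(s,t]<\infty$ form an interval, and $w$ vanishes outside it. For $s_0$ in this interval, Lemma~\ref{lem:duhamel} and \eqref{eq:atom} give
\[
\int_{[s_0,t]}w\,(\alpha\rho\,ds+d\beta_\ell)\le\rho(t).
\]
Exhausting the interval shows that $\gamma_\alpha G_\alpha\le\mu$. So Proposition~\ref{prop:dominate} applies, and it remains to exclude explosion.

We first exclude blocked states. Lemma~\ref{lem:duhamel} with $\alpha=0$ gives
\begin{equation}\label{eq:positive}
\rho(t)\ge S(s,t)\rho(s),\qquad s\le t .
\end{equation}
Thus a particle that starts where $\rho>0$ stays in this set until its next event. A point with $\rho(t)>0$ is not blocked, because $\rho_-\Lambda$ is locally finite.

Next, $\beta_\ell$ does not charge $\{\rho=0\}$. Its atoms there vanish by \eqref{eq:atom}. The rest of this set is, up to countably many points, $\{\rho=\rho_-=0\}$, which is charged neither by $\rho_-\Lambda$ nor, by \ref{B:structure}, by $D\rho$. Since $\eta_\alpha\le\gamma_\alpha$, we conclude that
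\begin{equation}\label{eq:good}
\text{$\P_\mu$-a.s., every $Z_{T_j}$, $j\ge0$, lies on a good line at a point where $\rho>0$.}
\end{equation}
So the process never occupies a blocked state.

We now exclude accumulation of events. By \eqref{eq:series} and \eqref{eq:dominate} with $\alpha=1$, the random variables
\[
\int_0^\zeta e^{-t}|V_t|\,dt,\qquad \sum_je^{-T_j}\min(|X_{T_j}-X_{T_j-}|,1),\qquad \sum_je^{-T_j}1_B(X_{T_j-})
\]
have finite means, for every ball $B$. On $\{\zeta<\infty\}$, the first two show that $X$ has finite total variation, and so stays in some ball. The third then shows that there are finitely many events. Hence $\zeta=\infty$ almost surely.

\textit{Consequences of invariance.} Suppose that $\mu$ is invariant. Then the mean number of events in a given set during $[0,t]$ is additive in $t$. By \eqref{eq:series},
\[
\eta_1K_1=\hat\nu,\qquad \eta_1=\mu+\hat\nu Q,\qquad \eta_1G_1=\mu .
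\]
As there is no explosion, $\eta_1$ is carried by unblocked states, where $G_11>0$. The kernel $G_1$ preserves lines, so the probability measure $(G_11)\,\eta_1$ has the same marginal on lines as $\mu$. Hence $\eta_1$ is of the form $\kappa\otimes\gamma_\ell$. Lemma~\ref{lem:fatou} gives $\hat\nu\le\nu$, which shows that \textit{(a) implies (b)}.

\textit{(b) implies (c).} Now $\eta_1$ is finite on each $B\times\V$, so almost every $\gamma_\ell$ is locally finite. Lemma~\ref{lem:fatou} gives $\hat\nu=\nu$. Let $f(x,v)=\chi(x)\theta(v)$, with $\chi\in C^1_c(\R^d)$ and $\theta$ bounded. Along each path,
\[
f(Z_1)-f(Z_0)=\int_0^1\theta(V_t)\langle V_t,\nabla\chi(X_t)\rangle\,dt+\sum_{T_j\le1}\{f(Z_{T_j})-f(Z_{T_j-})\}.
\]
All terms are integrable, and taking expectations gives
\[
(\nu Q-\nu)(f)=-\int\Big\langle\int\theta(v)\,v\,p(dv),\nabla\chi(x)\Big\rangle\pi(x)\,dx .
\]
The vectors $\int\theta v\,dp$ span $\R^d$. So $D\pi$ is a Radon measure, and the display is \eqref{eq:balance}.
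\end{proof}

\begin{remark}\label{rem:null}
Changing $\Lambda$ or $Q$ on a null set of lines does not affect (c). So the behaviour of a sampler at corners and at tangential contacts can be chosen freely.
\end{remark}

\section{PDMP samplers for piecewise-smooth densities}\label{sec:piecewise}

Let $\Sigma$ be rectifiable with normal $n$, and let $Q$ change only the velocity. Events occur at a Borel rate $\lambda(x,v)$, and also with probability $a(x,v)$ at each crossing of $\Sigma$. That is,
\[
\Lambda_\ell=\lambda_\ell\,dt+\sum_{\text{crossings }t}a_\ell(t)\,\delta_t .
\]
The velocity after a crossing has law $Q_x(\cdot|v)=\{1-a(x,v)\}\delta_v+a(x,v)Q(\cdot|x,v)$. For $x\in\Sigma$ define
\[
l^\inn_x(dv)=|\vn|\,\pi^\inn(x,v)\,p(dv),\qquad l^\out_x(dv)=|\vn|\,\pi^\out(x,v)\,p(dv).
\]
With $\partial_v$ denoting the derivative along a line, consider the two conditions
\begin{align}
\pi(x)\int\lambda(x,v')Q(dv|x,v')\,p(dv')&=\{\lambda\pi+\partial_v\pi\}\,p(dv)&&\text{for a.e. }x,\label{eq:interior}\\
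l^\inn_xQ_x&=l^\out_x&&\text{for $\sigma$-a.e. }x\in\Sigma.\label{eq:boundary}
\end{align}
The first is the usual condition for smooth targets. If $p$ is symmetric, $l_x^\inn$ is the image of $l_x^\out$ under $v\mapsto-v$. Then \eqref{eq:boundary} says that reversing the velocity and applying $Q_x$ preserves $l_x^\out$, which is the condition of \cite[Theorem 3]{CPWF}.

\begin{theorem}\label{th:piecewise}
\begin{enumerate}[label=(\roman*)]
\item Suppose that, for every ball $B$,
\begin{equation}\label{eq:finite}
\int_{B\times\V}\lambda\,d\mu+\int_{\Sigma\cap B}\int_\V a\,dl^\inn_x\,\sigma(dx)<\infty .
\end{equation}
Then $\mu$ is invariant if and only if $\pi\in\BV$, the singular part of $D\pi$ is carried by $\Sigma$, and \eqref{eq:interior} and \eqref{eq:boundary} hold.
\item Suppose instead that $\Sigma$ is closed, that $a=1$, and that $\pi$ is locally absolutely continuous off $\Sigma$ along almost every line. If \eqref{eq:interior} and \eqref{eq:boundary} hold, then $\mu$ is invariant if and only if $\P_\mu(\zeta=\infty)=1$.
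\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{B:area},
\[
\nu=\lambda\mu+\sigma|_\Sigma(dx)\,a(x,v)\,l^\inn_x(dv).
\]

(i) Condition \eqref{eq:finite} says that $\nu$ is admissible, so Theorem~\ref{th:main} applies. Let $\pi\in\BV$. We compare the two sides of \eqref{eq:balance} off $\Sigma$ and on $\Sigma$.

Off $\Sigma$, the left side is absolutely continuous in $x$. Equality there holds exactly when $D\pi$ has no singular part off $\Sigma$ and \eqref{eq:interior} holds. On $\Sigma$, the left side is $\sigma(dx)(l_x^\inn Q_x-l_x^\inn)$. By \ref{B:slice} and \ref{B:area}, the right side is $\sigma(dx)(l_x^\out-l_x^\inn)$. Equality there is \eqref{eq:boundary}.

(ii) The two conditions and \ref{B:area} give $\nu Q=\kappa\otimes\beta_\ell$ with
\[
\beta_\ell=(\lambda_\ell\pi_\ell+\pi_\ell')\,dt+\sum_{\text{crossings }s}\pi^\out_\ell(s)\,\delta_s .
\]
Almost every point $t$ of almost every line lies in a maximal open interval $(s_1,s_2)$ that avoids $\Sigma$. If $s_1$ is finite, it is a crossing, so $w(s)=0$ for $s<s_1$.

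Apply Lemma~\ref{lem:duhamel} with $\rho=\pi_\ell$, and let $s_0$ decrease through the points of $(s_1,t]$ with $\Lambda(s_0,t]<\infty$. If $s_1$ is finite and $w(s_1)>0$, use also
\[
w(s_1)\pi_\ell^\out(s_1)\le\limsup_{s_0\downarrow s_1}w(s_0)\pi_\ell(s_0).
\]
We obtain $\int_{s\le t}w\,(\alpha\pi_\ell\,ds+d\beta_\ell)\le\pi_\ell(t)$. Proposition~\ref{prop:dominate} now gives the result.
\end{proof}

In the setting of \cite[Theorem 3]{CPWF}, $\Sigma$ is closed with locally finite area, $a=1$, and $\pi$ is $C^1$ up to $\Sigma$ from each side. Then \eqref{eq:finite} holds and $\pi$ has the regularity required in (i) \cite[Proposition 4.4]{AFP}. So part (i) contains that theorem, removes its non-explosion assumption, and adds the converse.

Part (ii) establishes the three relaxations proposed in \cite[Section 8]{CPWF}: countably many boundary pieces, no condition on tangencies, and absolute continuity along lines. It needs no integrability assumption.

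\subsection{Sharpness}

It is natural to hope that \eqref{eq:interior} and \eqref{eq:boundary} imply invariance without any further hypothesis. This is false, even for ZZ with a continuous positive target.

Let $\chi\in C_c^\infty(1,2)$ take values in $[0,1]$ and equal $1$ on $[5/4,7/4]$. Let $\omega$ be smooth and $1$-periodic with range $[0,1]$. For positive numbers $k_j$, define $\pi\propto e^{-U}$ on $\R^2$ by
\[
U(x)=\tfrac12|x|^2+\sum_{j\ge1}2^{-j}\chi(2^jx_1)\,\omega(k_jx_2).
\]
This density is continuous, and it is smooth off $\Sigma=\{x_1=0\}$. Run ZZ with $\lref=0$ off $\Sigma$, and leave the velocity unchanged on $\Sigma$. Both \eqref{eq:interior} and \eqref{eq:boundary} hold.

\begin{proposition}\label{prop:example}
If $\sum_j4^{-j}k_j<\infty$, then $\pi\in\BV$ and $\mu$ is invariant. Otherwise $\pi\notin\BV$ and $\P_\mu(\zeta<\infty)>0$.
\end{proposition}
\begin{proof}
We have $|\partial_1U|\le|x_1|+\|\chi'\|_\infty$, and $\partial_2U$ is locally integrable on $\R^2$ exactly when the series converges. In that case $\pi\in W^{1,1}_{\mathrm{loc}}$ and Theorem~\ref{th:piecewise}(i) applies. Otherwise $\pi\notin\BV$.

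Suppose that the series diverges. Start with $1<x_1<2$, $|x_2|<1$ and $v_1=-1$. Up to time $2$ the flip rate of $v_1$ is bounded. Generate these flips by thinning a homogeneous Poisson process, and condition on that process having no point in $[0,2]$. Then $x_1$ decreases at unit speed, and spends time $2^{-j-1}$ in the interval $2^{-j}[5/4,7/4]$.

If $v_2$ does not flip during this passage, its integrated flip rate is at least
\[
2^{-j}\lfloor2^{-j-1}k_j\rfloor-3\cdot2^{-j-1}\ge\tfrac12\,4^{-j}k_j-3\cdot2^{-j}.
\]
So the conditional probabilities of a flip in the successive passages have a divergent sum. By the conditional Borel--Cantelli lemma, $v_2$ flips infinitely often before $x_1$ reaches $0$.
\end{proof}

The null set of initial states in Theorem~\ref{th:main} cannot be removed either. Halpern \cite{Halpern} constructed a convex planar domain with $C^1$ boundary in which one billiard trajectory reflects infinitely often in finite time. For the uniform target on this domain, BPS follows that trajectory until its first refreshment. It therefore explodes with positive probability from that initial state. The standing assumptions of \cite{CPWF} fail here, whereas Theorem~\ref{th:piecewise}(i) applies.

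\section{The usual samplers for densities of bounded variation}\label{sec:samplers}

\subsection{Boundary kernels}

Let $\pi\in\BV$ and $x\in J$. Define the \textit{layer process} $(h,v)$ on $\log\pi^-<h<\log\pi^+$ as follows. The level $h$ moves with speed $\vn$, and $v$ jumps at rate $q_n$. A particle crossing $J$ with velocity $v$ starts this process at the level $h=\log\pi^\inn(x,v)$.

The layer process jumps at most $d$ times and leaves the layer in finite time, even if $\pi^-=0$. Let $Q_x(\cdot|v)$ be the law of its exit velocity, and let $a(x,v)$ be the probability that it jumps at least once. If $\pi^\inn(x,v)=0$, we put $a=0$ and keep the velocity. These are the kernels of \cite[Section 6.2]{CPWF}. The first claim of the next lemma is proved there separately for each sampler; we give one argument for all three.

\begin{lemma}\label{lem:layer}
We have $l^\inn_xQ_x=l^\out_x$ and $\int a\,dl^\inn_x\le\bar v\,(\pi^+-\pi^-)$.
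\end{lemma}
\begin{proof}
For bounded $\theta$, let $\psi(h,v)$ be the mean of $\theta$ at the exit velocity, starting from $(h,v)$. Put $\psi=0$ at the tangential velocities of BPS and CS. Conditioning on the first jump gives
\begin{equation}\label{eq:layer}
\vn\,\partial_h\psi+L_n\psi=0 .
\end{equation}
By \eqref{eq:H}, the function $e^h\int\vn\psi\,dp$ has derivative $e^h\int(\vn\psi-L_n\psi)\,dp=0$. Its values at the two ends of the layer are therefore equal:
\[
\pi^+\!\int\{\vn_+\theta-\vn_-Q_x\theta\}\,dp=\pi^-\!\int\{\vn_+Q_x\theta-\vn_-\theta\}\,dp .
\]
This also holds when $\pi^-=0$, since $\psi$ is bounded. It rearranges to $l^\out_x\theta=l^\inn_xQ_x\theta$.

For the bound, put $c=q_n(\V|v)/|\vn|$, so that $a=1-(\pi^-/\pi^+)^c$ when $\pi^\inn>0$. If $\vn>0$, then $\pi^-a\le c\,\pi^-\log(\pi^+/\pi^-)\le c\,(\pi^+-\pi^-)$. If $\vn<0$, then $c\ge1$, and Bernoulli's inequality gives $\pi^+a\le c\,(\pi^+-\pi^-)$. Multiply by $|\vn|$, integrate, and use \eqref{eq:H}.
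\end{proof}

\subsection{Construction of the samplers}

For $\pi\in\BV$ we define BPS, CS and ZZ by the hazard
\begin{equation}\label{eq:hazard}
\Lambda_\ell=\lref\,dt+\frac{q_n(\V|v)}{\pi^\inn}\Big(|\nabla\pi|\,dt+\frac{|D^c\pi_\ell|}{|\vn|}\Big)+\sum_{\text{crossings $t$ of }J}a_\ell(t)\,\delta_t .
\end{equation}
A fraction with zero denominator is read as zero. So is the Cantor term on the null set of lines where it is undefined.

At a refreshment the new velocity is drawn from $p$. At an event from the middle term it is drawn proportionally to $q_n(\cdot|v)$. At an event on $J$ it is the exit velocity of the layer process, conditioned on at least one jump.

ZZ needs one more rule. If an event on the Cantor set $C$ produces $v'$ with $\langle v',n\rangle=0$, a second flip is made at once, proportionally to $q_n(\cdot|v')$. If $D^c\pi=0$, these are the samplers of \cite{CPWF}.

\begin{theorem}\label{th:exist}
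Let $\pi\in\BV$. Each of the three samplers leaves $\mu$ invariant, and does not explode from $\mu$-almost every state. Its mean number of events per unit time in a Borel set $A\subset\R^d$ is at most
\[
\bar v\,|D\pi|(A)+\lref\int_A\pi\,dx .
\]
If $\pi\notin\BV$, then no PDMP with an admissible mean event measure leaves $\mu$ invariant.
\end{theorem}
\begin{proof}
By \ref{B:area}--\ref{B:slice}, the flux of \eqref{eq:hazard} is
\[
\nu=\lref\,\mu+q_n(\V|v)\big\{|\nabla\pi|\,dx+1_{\vn\ne0}|D^c\pi|\big\}p(dv)+\sigma|_J(dx)\,a\,l^\inn_x(dv).
\]
Here we used that $\tilde D\pi$ does not charge $\{\tilde\pi=0\}$. By \eqref{eq:H} and Lemma~\ref{lem:layer}, $\nu$ satisfies the stated bound, so it is admissible.

We check \eqref{eq:balance} term by term. Refreshments contribute nothing to $\nu Q-\nu$. The absolutely continuous term contributes $\langle v,\nabla\pi\rangle\,dx\,p(dv)$ by \eqref{eq:H}. The term on $J$ contributes $\vn(\pi^+-\pi^-)\,\sigma|_J\,p(dv)$ by Lemma~\ref{lem:layer}.

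For BPS and CS, the Cantor term contributes $\langle v,D^c\pi\rangle\,p(dv)$, again by \eqref{eq:H}. For ZZ, take a test function $\theta$, and modify it at each tangential velocity to its mean after the second flip. Call the result $\bar\theta$. Then $L_n\bar\theta=0$ at tangential velocities, and elsewhere $L_n\bar\theta$ is the mean rate of change of $\theta$ under the modified rule. Applying \eqref{eq:H} to $\bar\theta$ gives the same contribution, because $\vn\bar\theta=\vn\theta$.

All the claims now follow from Theorem~\ref{th:main}.
\end{proof}

\subsection{Limiting behaviours}

The layer kernels were found in \cite{CPWF} by smoothing one flat step. The next result shows that the whole sampler is the limit of smooth samplers, whatever the shape of the discontinuities.

\begin{theorem}\label{th:limit}
Let $\pi\in\BV$, and let $\pi_k$ be positive $C^1$ probability densities. Suppose that $\pi_k\to\pi$ in $L^1$ and that $|\nabla\pi_k|\,dx\to|D\pi|$ vaguely. For ZZ, suppose also that $\nabla\pi_k\to\nabla\pi$ a.e., and that
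\begin{equation}\label{eq:transversal}
|D^c\pi|(\{x:\langle v,n(x)\rangle=0\})=0\quad\text{for all }v\in\{\pm1\}^d .
\end{equation}
Let $X^k$ and $X$ be the position processes of the stationary sampler for $\pi_k$ and $\pi$, with the same $\lref$. Then $X^k\to X$ in law in $C([0,\infty),\R^d)$.
\end{theorem}

The assumptions on $\pi_k$ hold for convolutions of $\pi$ with Gaussian kernels of vanishing variance. Condition \eqref{eq:transversal} is void for piecewise-smooth densities. For any $\pi\in\BV$, Fubini's theorem shows that it holds after almost every rotation of the coordinate axes.

\begin{proof}[Proof (outline).]
The backward equation of the smooth sampler is linear. We pass to a weak limit in it while recording the level $u=\pi_k(x)$. On $J$ the limit equation is the layer equation \eqref{eq:layer}, and elsewhere it is the backward equation for \eqref{eq:hazard}. Non-explosion makes its bounded solution unique. The full proof is in Appendix~\ref{app:limit}.
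\end{proof}

\section{Discussion}

For PDMPs with straight-line motion and locally finite flux, Theorem~\ref{th:main} settles when the target is invariant. Theorem~\ref{th:exist} identifies $\BV$ as exactly the class of densities that such processes can target. Validating a new sampler reduces to checking that its flux is locally finite and satisfies \eqref{eq:balance}. That equation also forces $\nu\ge\langle v,D\pi\rangle_-\,p(dv)$, a lower bound that BPS and CS attain when $\lref=0$.

Our results have three limitations. We have not treated the sticky components and non-linear flows of \cite{BGRS,SHK}. We have not addressed ergodicity, which needs some form of connectedness of the support. Finally, we do not know what the limit in Theorem~\ref{th:limit} is for ZZ when \eqref{eq:transversal} fails.

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \textit{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

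\bibitem{ACKK} D. F. Anderson, D. Cappelletti, M. Koyama and T. G. Kurtz. Non-explosivity of stochastically modeled reaction networks that are complex balanced. arXiv:1708.09356, 2017.

\bibitem{AL} L. Arlotti and B. Lods. Transport semigroup associated to positive boundary conditions of unit norm: a Dyson--Phillips approach. arXiv:1311.0971, 2013.

\bibitem{Restricted} J. Bierkens, A. Bouchard-C\^ot\'e, A. Doucet, A. B. Duncan, P. Fearnhead, T. Lienart, G. Roberts and S. J. Vollmer. Piecewise deterministic Markov processes for scalable Monte Carlo on restricted domains. \textit{Statistics and Probability Letters}, 136:148--154, 2018.

\bibitem{ZZ} J. Bierkens, P. Fearnhead and G. Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. \textit{Annals of Statistics}, 47:1288--1320, 2019.

\bibitem{BGRS} J. Bierkens, S. Grazzi, G. Roberts and M. Schauer. Methods and applications of PDMP samplers with boundary conditions. arXiv:2303.08023, 2023.

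\bibitem{BPS} A. Bouchard-C\^ot\'e, S. J. Vollmer and A. Doucet. The Bouncy Particle Sampler: a nonreversible rejection-free Markov chain Monte Carlo method. \textit{Journal of the American Statistical Association}, 113:855--867, 2018.

\bibitem{CPWF} A. Chevallier, S. Power, A. Q. Wang and P. Fearnhead. PDMP Monte Carlo methods for piecewise-smooth densities. \textit{Advances in Applied Probability}, 2024. Our numbering follows the November 2021 version, arXiv:2111.05859.

\bibitem{Davis} M. H. A. Davis. \textit{Markov Models and Optimization}. Chapman and Hall, 1993.

\bibitem{Gour} S. Gourevitch, Y. Janati, E. Moulines, E. P. Xing, A. Durmus and G. Zanella. An ODE-based sampler for discrete diffusion models. arXiv:2610.40618, 2026.

\bibitem{GT} P. Gwi\.zd\.z and M. Tyran-Kami\'nska. Densities for piecewise deterministic Markov processes with boundary. arXiv:1906.05610, 2019.

\bibitem{Halpern} B. Halpern. Strange billiard tables. \textit{Transactions of the American Mathematical Society}, 232:297--305, 1977.

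\bibitem{JS} J. Jacod and A. V. Skorokhod. Jumping Markov processes. \textit{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 32:11--67, 1996.

\bibitem{Kato} T. Kato. On the semi-groups generated by Kolmogoroff's differential equations. \textit{Journal of the Mathematical Society of Japan}, 6:1--15, 1954.

\bibitem{Koskela} J. Koskela. Zig-zag sampling for discrete structures and non-reversible phylogenetic MCMC. arXiv:2004.08807, 2020.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. \textit{Journal of the American Mathematical Society}, 7:169--191, 1994.

\bibitem{SHK} H. Shiba, L. Hardcastle and K. Kamatani. Sticky manifold piecewise deterministic Monte Carlo for Bayesian model averaging. arXiv:2611.17008, 2026.

\bibitem{CS} C. Wu and C. P. Robert. Coordinate sampler: a non-reversible Gibbs-like MCMC sampler. \textit{Statistics and Computing}, 30:721--730, 2020.

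\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{th:limit}}\label{app:limit}

Let $R^k_\alpha$ be the resolvent of the sampler for $\pi_k$. The main step is the following.

\begin{proposition}\label{prop:resolvent}
Let $g_k$ be uniformly bounded Borel functions with $g_k\to g$ weak$^*$ in $L^\infty(\mu)$. Then $R^k_\alpha g_k\to R_\alpha g$ weak$^*$ in $L^\infty(\mu)$.
\end{proposition}

The functions $\phi_k=R^k_\alpha g_k$ are uniformly bounded. Pass to a subsequence along which $g_k$ and $\phi_k$ converge weak$^*$ in $L^\infty(dx\,p(dv))$. We may call the limits $g$ and $\phi$, since changing $g$ on a $\mu$-null set changes $R_\alpha g$ only on a $\mu$-null set. It suffices to prove that $\phi=R_\alpha g$, $\mu$-a.e.

\subsection{Convergence of the level and the normal}

Let $U_x$ be the uniform law on $(\pi^-,\pi^+)$ for $x\in J$, and the point mass at $\tilde\pi(x)$ otherwise. Put $m(dx,du)=|D\pi|(dx)\,U_x(du)$. By \ref{B:structure}, $m$ is carried by $\{u>0\}$. Put $n_k=\nabla\pi_k/|\nabla\pi_k|$, and let $M_k$ be the image of $|\nabla\pi_k|\,dx$ under $x\mapsto(x,\pi_k(x),n_k(x))$. The next lemma is a form of Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}.

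\begin{lemma}\label{lem:lift}
On $\R^d\times(0,\infty)\times S^{d-1}$, $M_k\to m(dx,du)\,\delta_{n(x)}(de)$ vaguely.
\end{lemma}
\begin{proof}
Let $M$ be a limit point, with $(x,u)$-marginal $m'$. Let $b\in C_c(0,\infty)$ have primitive $F$. By $L^1$ convergence and \ref{B:chain},
\[
b(\pi_k)\nabla\pi_k\,dx=DF(\pi_k)\to DF(\pi)=n(x)\int b(u)\,m(dx,du).
\]
Hence $\int e\,M(dx,du,de)=n(x)\,m(dx,du)$, and so $m'\ge m$. The $x$-marginal of $m'$ is at most $|D\pi|$, which is that of $m$. Thus $m'=m$. The conditional mean of the unit vector $e$ is then the unit vector $n(x)$, which forces $e=n(x)$.
\end{proof}

\subsection{The limit equation}

By Lemma~\ref{lem:lift}, along a further subsequence, the image of $\phi_k|\nabla\pi_k|\,dx\,p(dv)$ under the same map converges vaguely to
\[
\psi(x,u,v)\,m(dx,du)\,\delta_{n(x)}(de)\,p(dv)
\]
for some bounded Borel function $\psi$. Put $f_k=\alpha\phi_k-g_k-\lref(\int\phi_k\,dp-\phi_k)$. It converges weak$^*$ to the function $f$ formed in the same way from $\phi$ and $g$.

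Conditioning on the first event shows that $\phi_k$ is locally Lipschitz on every line, with $\partial_v\phi_k=f_k-|\nabla\log\pi_k|\,L_{n_k}\phi_k$. So for $b\in C^1_c(0,\infty)$, with $b(0)=0$,
\[
\partial_v\{b(\pi_k)\phi_k\}=b(\pi_k)f_k+|\nabla\pi_k|\Big\{b'(\pi_k)\langle v,n_k\rangle\phi_k-\frac{b(\pi_k)}{\pi_k}L_{n_k}\phi_k\Big\}.
\]
Test this against $\chi(x)\theta(v)$, with $\chi\in C_c^1(\R^d)$ and $\theta\in C_c(\V)$. For all three samplers, the adjoint $L_e^*\theta(v)$ with respect to $p$ is continuous in $(e,v)$ and compactly supported. Also $b(\pi_k)\to b(\pi)$ in $L^1_{\mathrm{loc}}$. We may therefore pass to the limit. Using countable dense families of test functions, we find that for $p$-a.e. $v$ and all $b$,
\begin{equation}\label{eq:kinetic}
\langle v,D\{b(\pi)\phi\}\rangle=b(\pi)f\,dx+\int\Big\{b'(u)\vn\psi-\frac{b(u)}uL_n\psi\Big\}\,m(dx,du),
\end{equation}
where the integral is over $u$.

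By \ref{B:slice}, the left side does not charge null sets of lines. By \ref{B:area}, the set $J\cap\{\vn=0\}$ lies in such a null set. As $b$ is arbitrary,
\begin{equation}\label{eq:tangent}
L_n\psi=0\quad m\text{-a.e. on }J\cap\{\vn=0\}.
\end{equation}
The set $C\cap\{\vn=0\}$ contributes nothing to \eqref{eq:kinetic}. For BPS and CS the integrand vanishes there, and for ZZ we use \eqref{eq:transversal}.

The rest of \eqref{eq:kinetic} can be sliced. Let $\rho$ be the right-continuous version of $\pi_\ell$, and put $\tau=|\nabla\pi|\,dt+|D^c\rho|/|\vn|$. On almost every line, $b(\rho)\phi_\ell$ is locally of bounded variation, and its diffuse derivative is
\begin{equation}\label{eq:diffuse}
\tilde D\{b(\rho)\phi\}=b(\rho)f\,dt+b'(\rho)\psi\,\tilde D\rho-\frac{b(\rho)}\rho\,L_n\psi\,\tau ,
\end{equation}
with $\psi$ evaluated at $u=\rho$. It jumps only at crossings of $J$, where
\begin{equation}\label{eq:jump}
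b(\pi^\out)\phi^\out-b(\pi^\inn)\phi^\inn=\int_{\pi^\inn}^{\pi^\out}\Big\{b'(u)\psi-\frac{b(u)}u\,\frac{L_n\psi}{\vn}\Big\}\,du .
\end{equation}
Here $\phi^\inn$ and $\phi^\out$ are defined from $\phi$ in the same way as $\pi^\inn$ and $\pi^\out$. Taking $b$ locally equal to $1$ shows that they are the one-sided limits of a version of $\phi_\ell$ wherever the corresponding limit of $\rho$ is positive. From now on we use the version $\phi=\phi^\out$.

\subsection{Identification of the limit}

\textit{The diffuse part.} The set $O=\{\rho>0,\ \rho_->0\}$ is open and carries $\tilde D\rho$. On compact subintervals of $O$ we may take $b=1$ and $b(u)=u$ in \eqref{eq:diffuse}. Comparing the two results through the product rule $\tilde D(\rho\phi)=\rho\,\tilde D\phi+\phi\,\tilde D\rho$ gives $\psi=\phi$, $|\tilde D\rho|$-a.e. Thus $\psi=\phi$ holds $|\tilde D\pi|\otimes p$-a.e. on $\{\vn\ne0\}$.

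For BPS and CS this already gives $L_n\psi=L_n\phi$, since tangential velocities do not enter $L_n$. For ZZ it gives the same on $C$, by \eqref{eq:transversal}.

For the absolutely continuous part in the ZZ case, put $c_k=\min(|\nabla\pi_k|,|\nabla\pi|)$. Then $c_k\to|\nabla\pi|$ in $L^1_{\mathrm{loc}}$, so the positive measures $(|\nabla\pi_k|-c_k)\,dx$ converge vaguely to the singular part of $|D\pi|$. The limit of $b(\pi_k)\phi_k|\nabla\pi_k|\,dx$ therefore has absolutely continuous part $b(\pi)\phi|\nabla\pi|\,dx$. Hence $\psi=\phi$ there too.

In all cases, \eqref{eq:diffuse} with $b=1$ and \eqref{eq:hazard} now give
\begin{equation}\label{eq:back1}
\tilde D\phi=(\alpha\phi-g)\,dt-(Q\phi-\phi)\,\Lambda^c\quad\text{on }O .
\end{equation}

\textit{The jump part.} Since $b$ is arbitrary, \eqref{eq:jump} says that $\psi$ is locally absolutely continuous in $u\in(\pi^-,\pi^+)$ and satisfies $\vn\,u\,\partial_u\psi+L_n\psi=0$. It also says that $\psi$ has boundary value $\phi^\inn$ at $u=\pi^\inn$ and $\phi^\out$ at $u=\pi^\out$, whenever these levels are positive.

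Combine this with \eqref{eq:tangent} and \ref{B:area}, and put $h=\log u$. For $\sigma$-a.e. $x\in J$, $\psi$ is a bounded solution of the layer equation \eqref{eq:layer}, for almost every $(h,v)$. Integrating that equation expresses $\psi$ as its own mean at the next jump or exit of the layer process. There are at most $d$ jumps, and their levels have absolutely continuous laws. Iterating gives $\phi^\inn=Q_x\phi^\out$ when $\pi^\inn>0$. So, on almost every line, at each crossing with $\rho(t-)>0$,
\begin{equation}\label{eq:back2}
\phi(t-)=(1-\Lambda\{t\})\,\phi(t)+\Lambda\{t\}\,Q\phi(t).
\end{equation}

\textit{Uniqueness.} Fix a good line on which \eqref{eq:back1} and \eqref{eq:back2} hold, and a point $s$ with $\rho(s)>0$. Let $t^*>s$ be the first point after $s$ that is not in $O$, or $\infty$ if there is none. On $(s,t^*)$ the product rule gives
\[
D_t\{e^{-\alpha(t-s)}S(s,t)\phi(t)\}=-e^{-\alpha(t-s)}\{S(s,t)\,g\,dt+S(s,t-)\,Q\phi\,\Lambda\}.
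\]
Integrate from $s$, and let the upper limit increase to $t^*$.

If $t^*=\infty$, the boundary term vanishes because of the discount factor. If $\rho(t^*-)=0$, it vanishes by \eqref{eq:positive}. Otherwise $\rho(t^*-)>0=\rho(t^*)$, so $\Lambda\{t^*\}=1$ by \eqref{eq:atom}. By \eqref{eq:back2}, the boundary term is then the contribution of this atom to $K_\alpha Q\phi$. When $t^*$ is finite, $S(s,t^*)=0$ in both cases, so nothing is contributed beyond $t^*$. Hence
\[
\phi=G_\alpha g+K_\alpha Q\phi\quad\text{at }(\ell,s).
\]

The bound $\eta_\alpha\le\gamma_\alpha$ shows that the states $Z_{T_j}$ avoid any given null set of lines. With \eqref{eq:good}, this lets us iterate the last identity $\mu$-a.e.:
\[
\phi=\sum_{j<N}(K_\alpha Q)^jG_\alpha g+(K_\alpha Q)^N\phi .
\]
The last term is bounded by $\|\phi\|_\infty\E_z[e^{-\alpha T_N}]$, which tends to zero by Theorem~\ref{th:exist}. Thus $\phi=R_\alpha g$, $\mu$-a.e., and Proposition~\ref{prop:resolvent} is proved.

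\subsection{Convergence of paths}

The law of $X^k_0$ converges to $\pi$, and $V^k_t$ has law $p$ for every $t$. On $[0,T]$, for any $N$, the modulus of continuity of $X^k$ at scale $\delta$ is at most
\[
N\delta+\int_0^T|V^k_t|\,1_{|V^k_t|>N}\,dt .
\]
The mean of the integral does not depend on $k$, and it tends to zero as $N\to\infty$. So the laws of $X^k$ are tight.

Let $\chi_0,\dots,\chi_j$ be bounded continuous functions on $\R^d$. The Laplace transform, in $(s_1,\dots,s_j)$, of
\[
\E\big[\chi_0(X^k_0)\,\chi_1(X^k_{s_1})\cdots\chi_j(X^k_{s_1+\dots+s_j})\big]
\]
is
\[
\int\chi_0\,R^k_{\alpha_1}\big(\chi_1R^k_{\alpha_2}(\cdots R^k_{\alpha_j}\chi_j)\big)\,\pi_k\,dx\,p(dv).
\]
Apply Proposition~\ref{prop:resolvent} $j$ times, and use $\pi_k\to\pi$ in $L^1$. The transform converges to the corresponding expression for $X$.

For $X$, and for any limit point of $X^k$, the expectations above are continuous in $(s_1,\dots,s_j)$. They are therefore determined by their Laplace transforms. So every limit point has the finite-dimensional distributions of $X$. \qed

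\end{document}
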